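# A short proof of the Hamiltonian structure of the discrete KP hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kisisel introduced a nonlocal Poisson bracket for Gieseker's discrete KP hierarchy. He proved that it descends to periodic band matrices, that it forms a bi-Hamiltonian pair there with the van Moerbeke–Mumford bracket, and that the spectral invariants are in involution. We give a short, self-contained proof of all this, including his explicit formula for the descended bracket. The point is that, for a suitably chosen gradient, the nonlocal coefficients disappear and the Hamiltonian vector field is Adler's map. We also show that the van Moerbeke–Mumford bracket does not lift to the KP variables, including in the case $M=2$ that his theorem excludes.

## 1. The theorem

Let $N,M$ be coprime positive integers, $\Gamma=\mathbb Z/N\times\mathbb Z/M$ and $e=(1,0)$. Write $\delta$ for the indicator function of $0$, in $\Gamma$ or in $\mathbb Z/N$. Write $\mathbf 1_P$ for $1$ if $P$ holds and $0$ otherwise. For a function $g$ on $\Gamma$ put
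$$(Sg)(n,m)=g(n+1,m),\qquad (Tg)(n,m)=g(n,m+1).$$
Since $(-1,1)$ generates $\Gamma$, the kernel of $T-S$ consists of the constants. So $T-S$ is bijective on functions with sum zero.

**The bracket.** Define functions $\kappa,\rho,\phi$ with sum zero by
$$(T-S)\kappa=(1-S)(1-T)\delta,\qquad \rho=(1+S)\kappa+(1-S)\delta,\qquad \phi(u)=-\rho(-u)-\rho(-u-e). \tag{1}$$
The phase space has coordinates $A_u,B_u$ for $u\in\Gamma$. Kisisel's bracket is the biderivation given by
$$\begin{aligned}
\{A_u,A_v\}&=\kappa(u-v)A_uA_v+\delta(u-v+e)B_v-\delta(u-v-e)B_u,\\
\{A_u,B_v\}&=-\{B_v,A_u\}=\rho(u-v)A_uB_v,\\
\{B_u,B_v\}&=\phi(u-v)B_uB_v.
\end{aligned}\tag{2}$$
It suffices to work with polynomial functions. The first discrete KP flow is
$$\dot A_u=B_u-B_{u+e}+A_u\sum_v\kappa(v-u)A_v,\qquad \dot B_u=B_u\sum_v\rho(v-u)A_v .$$

**Band matrices.** Let $\mathcal R$ be the algebra of $\mathbb Z\times\mathbb Z$ matrices $Z$ with finitely many nonzero diagonals and $Z_{i+N,j+N}=Z_{ij}$. The entry $Z_{ij}$ lies on diagonal number $j-i$. Let $D$ be the shift, with $D_{i,i+1}=1$, and regard $N$-periodic sequences as diagonal matrices. Write $Z_-$ for the strictly lower triangular part, $Z_0$ for the diagonal part, and $Z_+=Z-Z_-$. The trace $\operatorname{Tr}Z=\sum_{i=1}^NZ_{ii}$ satisfies $\operatorname{Tr}YZ=\operatorname{Tr}ZY$.

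Acting on sequences with $\psi_{i+N}=\alpha\psi_i$, the matrix $Z$ becomes the $N\times N$ matrix with entries $\sum_tZ_{i,j+tN}\alpha^t$. This identifies $\mathcal R$ with $\mathrm{Mat}_N(\mathbb C[\alpha^{\pm1}])$, the central element $D^N$ with $\alpha$, and $\operatorname{Tr}$ with the constant term of the usual trace. Determinants and adjugates refer to this identification.

Let $\mathcal C_p$ be the affine space of matrices
$$C=D^p+c_1D^{p-1}+\dots+c_{2p}D^{-p}.$$
Its coordinates are $c_a(i)=C_{i,i+p-a}$. We set $c_0=1$, and $c_a=0$ for $a<0$ or $a>2p$. Put
$$X_m=D-A_{(\cdot,m)}-B_{(\cdot,m)}D^{-1}\in\mathcal C_1,\qquad L=X_M\cdots X_1\in\mathcal C_M .$$
The conserved quantities are the coefficients $q_{rs}$ of the spectral curve:
$$\det(L+\lambda)=\sum_rQ_r(\lambda)\alpha^r,\qquad Q_r(\lambda)=\sum_sq_{rs}\lambda^s .$$

A *gradient* of a function $F$ on $\mathcal C_p$ is an $\mathcal R$-valued polynomial $Y$ with $dF=\operatorname{Tr}(Y\,dC)$. For functions $G,F$ on $\mathcal C_M$ with gradients $V,Y$, the van Moerbeke–Mumford bracket [MM] is
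$$\{G,F\}_1=\operatorname{Tr}\big(L([V_+,Y_+]-[V_-,Y_-])\big). \tag{3}$$
Gradients on $\mathcal C_M$ are ambiguous only on the diagonals numbered $\le -M$ or $>M$, and these do not contribute to (3).

**Theorem.**

**(a)** *The bracket (2) is Poisson, and the first flow is $\dot F=\{\sum_uA_u,F\}$.*

**(b)** *The $q_{rs}$ commute with one another and with $\sum_uA_u$. The $q_{r0}$ are Casimirs.*

**(c)** *Let $1\le p\le M$. The coordinates of a product $X_{m+p}\cdots X_{m+1}\in\mathcal C_p$ are algebraically independent, and*
$$\{c_a(i),c_b(k)\}=\zeta_{ab}(i-k)\,c_a(i)c_b(k)+\sum_{k'\equiv k\ (\mathrm{mod}\ N)}\big(\mathbf 1_{k'-b\le i-a}-\mathbf 1_{k'\ge i}\big)\,c_{b+i-k'}(i)\,c_{a+k'-i}(k'), \tag{4}$$
*where*
$$\zeta_{ab}(n)=\sum_{s=0}^{a-1}\sum_{t=0}^{b-1}\kappa(n-s+t,0)+\sum_{t=1}^{b-1}\big(\delta(n+t-a)-\delta(n+t)\big).$$
*Thus (2) descends to a Poisson bracket on $\mathcal C_p$. For $p=M$ denote it by $\{\,,\}_2$.*

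**(d)** *The pull-back of $\{\,,\}_2$ under $L\mapsto L+\lambda$ is $\{\,,\}_2-\lambda\{\,,\}_1$. The two brackets are compatible, and*
$$\{\,\cdot\,,q_{rs}\}_1=\{\,\cdot\,,q_{r,s+1}\}_2 .$$
*The $q_{rs}$ commute under both brackets. For $|r|\le M$ and $s=\lfloor N(M-|r|)/M\rfloor$, the function $q_{rs}$ is a Casimir of $\{\,,\}_1$.*

**(e)** *If $N,M\ge2$, no bivector field on the $(A,B)$-space descends to $\{\,,\}_1$.*

## 2. Previous work and what is new

The system is due to Gieseker [G]. Parts (a)–(d) are Theorems 4.1, 5.1–5.3 and 6.1–6.4 of Kisisel [K]; Section 5 matches the notation. He proves (c) by induction on the number of factors, using addition rules for the functions $\zeta$ and a nine-case computation that fills an appendix. He then deduces (d), and from it the involution.

Two general theories give analogous results.

* **Classical $r$-matrices.** Compatible brackets with commuting spectral invariants arise from the modified Yang–Baxter equation [LP, OR]. For difference operators see [C, Wu], for monodromy maps [S], and for the Poisson–Lie formulation [I1, IM]. Wang [W] has recently extended the last to partial difference operators. The multiplicative bracket does not restrict to monic operators, so one needs a Dirac reduction [C], a gauge quotient [IM] or a modified bracket [PS].
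* **Dimers.** Goncharov and Kenyon [GK] prove involution for a log-canonical bracket attached to a bipartite graph on a torus. See [I2] for the equivalent network picture.

I know of no published derivation of Kisisel's theorem from either theory. The shortest route I can see through them has four steps: construct the $r$-matrix bracket, reduce it, show that multiplication respects the reductions, and compute the reduced brackets to identify them with (2) and (4).

**What is new** is Lemma 1, a direct formula for the Hamiltonian vector fields of (2), and the resulting proof. That one calculation replaces both Kisisel's induction and the general theory. Involution follows from it in a few lines, without the Jacobi identity, formula (4) or a second bracket. No Yang–Baxter equation, reduction theorem or combinatorics of matchings is used, and none of the cited results is assumed. Part (e) strengthens [K, Theorem 6.5], which treats polynomial Poisson brackets and $M\ge3$.

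Several ideas are borrowed. The map $J$ below is Adler's [A]. The balance condition is a lattice version of the Gelfand–Dickey normalization $\operatorname{res}[L,Y]=0$, and plays the role of Dirac's correction. The telescoping in Lemma 2 is that of Dickey's proof [D] of the Kupershmidt–Wilson theorem; see also [FS]. Obtaining a pencil from $L\mapsto L+\lambda$ is standard [C]. The Jacobi check and the density argument are condensed versions of Kisisel's.

## 3. The Hamiltonian vector fields

We first record three consequences of (1):
$$\kappa(-u)=-\kappa(u),\qquad -\rho(-u)=\rho(u-e),\qquad (T-S)\rho=(1-S)(1-ST)\delta. \tag{5}$$
The reflection $u\mapsto-u$ replaces $S,T$ by their inverses. Reflecting the equation for $\kappa$ and multiplying by $ST$ shows that $-\kappa(-u)$ solves it too, which gives the first identity. Both sides of the second then equal $(1+S^{-1})\kappa+(S^{-1}-1)\delta$. The third follows from $(1+S)(1-T)+T-S=1-ST$.

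In particular $\phi(u)=\rho(u)+\rho(u-e)=\rho(u)-\rho(-u)$. So $\phi$ is odd, and (2) is antisymmetric.

Adler's map is
$$J_X(Z)=(XZ)_-X-X(ZX)_- .$$
Since $\mathbf 1_{k<i}-\mathbf 1_{l>j}=\mathbf 1_{l\le j}-\mathbf 1_{k\ge i}$, its entries are
$$J_X(Z)_{ij}=\sum_{k,l}\big(\mathbf 1_{l\le j}-\mathbf 1_{k\ge i}\big)X_{il}Z_{lk}X_{kj}. \tag{6}$$
The bracket of a matrix with a function is taken entry by entry.

**Lemma 1.** *Suppose that $dF=\sum_{m\in\mathbb Z/M}\operatorname{Tr}(Z_m\,dX_m)$ and that*
$$(X_mZ_m)_0=(Z_{m+1}X_{m+1})_0\qquad\text{for all }m\in\mathbb Z/M. \tag{7}$$
*Then $\{X_m,F\}=J_{X_m}(Z_m)$.*

*Proof.* Let $u=(n,m)$. The first hypothesis says that $(Z_m)_{nn}=-F_{A_u}$ and $(Z_m)_{n-1,n}=-F_{B_u}$, where subscripts on $F$ denote partial derivatives. Put
$$x_u=A_uF_{A_u},\qquad y_u=B_uF_{B_u},\qquad z_u=(Z_m)_{n,n-1},\qquad w=\kappa*x+\rho*y,$$
where $*$ is convolution on $\Gamma$. By (2) and (5),
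$$\begin{aligned}
\{A_u,F\}&=A_uw_u+B_{u+e}F_{A_{u+e}}-B_uF_{A_{u-e}},\\
\{B_u,F\}&=B_u\,(w_u+w_{u-e}+x_{u-e}-x_u).
\end{aligned}\tag{8}$$

Condition (7) reads $Sz+x+y=T(z+x+Sy)$, that is,
$$(T-S)z=(1-T)x+(1-ST)y .$$
By (1) and (5), it follows that $(T-S)w=(T-S)(1-S)z$. Both $w$ and $(1-S)z$ have sum zero, so
$$w_u=z_u-z_{u+e}. \tag{9}$$

Now apply (6) to the tridiagonal matrix $X_m$. A nonzero term with coefficient $+1$ requires $i-1\le l\le j\le k+1\le i$. One with coefficient $-1$ requires $i-1\le k-1\le j\le l-1\le i$. So only the entries with $j=i$ or $j=i-1$ survive, and each has four terms:
$$\begin{aligned}
-J_{X_m}(Z_m)_{nn}&=A_u(z_u-z_{u+e})+B_{u+e}F_{A_{u+e}}-B_uF_{A_{u-e}},\\
-J_{X_m}(Z_m)_{n,n-1}&=B_u\,(z_{u-e}-z_{u+e}+x_{u-e}-x_u).
\end{aligned}$$
By (9), these are the right sides of (8). ∎

Call a gradient $Y$ on $\mathcal C_p$ *balanced* if
$$(CY)_{n+M-p,\,n+M-p}=(YC)_{nn}\qquad\text{for all }n. \tag{10}$$
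For $p=M$ this says simply that $[L,Y]_0=0$.

**Lemma 2.** *Let $C=X_p\cdots X_1$ with $1\le p\le M$. If $F$ is a function on $\mathcal C_p$ with balanced gradient $Y$, then $\{C,F(C)\}=J_C(Y)$.*

*Proof.* For $1\le m\le p$ put
$$Z_m=X_{m-1}\cdots X_1\,Y\,X_p\cdots X_{m+1}.$$
Then $Z_1X_1=YC$, $X_pZ_p=CY$, and $X_mZ_m=Z_{m+1}X_{m+1}$ for $m<p$.

For $p<m\le M$ put $Z_m=D^{m-p-1}(CY)_0D^{p-m}$. This matrix lies on diagonal $-1$, so
$$\operatorname{Tr}(Z_m\,dX_m)=0,\qquad (Z_mX_m)_0=Z_mD,\qquad (X_mZ_m)_0=DZ_m.$$

Thus $dF=\sum_m\operatorname{Tr}(Z_m\,dX_m)$ by the product rule. Condition (7) holds for $m<M$ by construction, and for $m=M$ it is (10). Lemma 1 gives
$$\{X_m,F\}=P_{m+1}X_m-X_mP_m\quad(1\le m\le p),\qquad P_m=(X_{m-1}\cdots X_1YX_p\cdots X_m)_- . \tag{11}$$
The Leibniz expansion of $\{C,F\}$ now telescopes to $P_{p+1}C-CP_1=J_C(Y)$. ∎

## 4. Proof of the theorem

### Involution (b)

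By the formula for the derivative of a determinant, $Q_r(\lambda)$ has the gradient
$$Y=\alpha^{-r}\operatorname{adj}(L+\lambda). \tag{12}$$
This commutes with $L$. Hence it is balanced, $P_{M+1}=P_1$ in (11), and $\{L,Q_r(\lambda)\}=[P_1,L]$. If $Y'$ is the corresponding gradient of $Q_{r'}(\mu)$, then
$$\{Q_{r'}(\mu),Q_r(\lambda)\}=\operatorname{Tr}(Y'[P_1,L])=\operatorname{Tr}(P_1[L,Y'])=0 .$$

Next, $\sum_uA_u=-\sum_m\operatorname{Tr}X_m$. As the $P_m$ are strictly lower triangular, (11) gives
$$\sum_m\{\operatorname{Tr}X_m,Q_r(\lambda)\}=\sum_m\operatorname{Tr}\big((P_{m+1}-P_m)D\big)=0 .$$

Finally let $\lambda=0$. Since $\operatorname{adj}L=\operatorname{adj}X_1\cdots\operatorname{adj}X_M$, every $P_m$ equals $(\alpha^{-r}\det L)_-$. This is a polynomial in $D^{-N}$ and so is central. By (11), $\{X_m,q_{r0}\}=0$ for all $m$. ∎

### The Jacobi identity (a)

The formula for the flow is read off from (2). For the Jacobi identity write
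$$\{\,,\}=\{\,,\}'+\sum_uB_u\,\partial_{A_{u-e}}\wedge\partial_{A_u},$$
where $\{f,g\}'=\omega(f,g)fg$ on coordinates, with $\omega$ constant and antisymmetric. It suffices to check that the Jacobiator of three distinct coordinates $f,g,h$ vanishes.

Its cubic part is $fgh\sum_{\rm cyc}\omega(g,h)\big(\omega(f,g)+\omega(f,h)\big)$, which is zero by antisymmetry. Its linear part is zero because the $B$'s are central for the linear part of the bracket.

Its quadratic part is a sum over $u$. The $u$-th term vanishes unless two of the three coordinates are $A_{u-e}$ and $A_u$. If $f$ is the third, that term is
$$\pm\big(\omega(f,B_u)-\omega(f,A_u)-\omega(f,A_{u-e})\big)fB_u .$$
For $f=A_v$ the coefficient is $\rho(v-u)-\kappa(v-u)-\kappa(v-u+e)$. It is zero by (1), since $v\ne u,u-e$. For $f=B_v$ it is $\phi(v-u)+\rho(u-v)+\rho(u-v-e)$, again zero by (1). ∎

### Descent (c)

The bracket is invariant under translations of $\Gamma$, so we may take $C=X_p\cdots X_1$. We construct a balanced gradient of the coordinate $F=c_b(k)=C_{kl}$, where $l=k+p-b$.

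Let $E$ have ones at the positions $(l+tN,k+tN)$, $t\in\mathbb Z$, and zeros elsewhere. For any periodic sequence $h$, the matrix
$$Y=E+F\,D^{-p}h$$
is a gradient of $F$, and
$$(CY)_{nn}=F\cdot\big(\delta(n-k)+h(n)\big),\qquad (YC)_{nn}=F\cdot\big(\delta(n-l)+h(n-p)\big).$$
Write $h(n)=\eta_b(n-k)$. Then (10) holds provided that
$$\eta_b(n+M)-\eta_b(n)=\delta(n+b)-\delta(n+M).$$
A solution $\eta_1$ for $b=1$ exists, because $M$ generates $\mathbb Z/N$ and the right side has sum zero. Summing its translates gives a solution for every $b$, independent of $p$:
$$\eta_b(n)=\sum_{t=0}^{b-1}\eta_1(n+t)+\sum_{t=1}^{b-1}\delta(n+t). \tag{13}$$

By Lemma 2, $\{c_a(i),F\}$ is the $(i,i+p-a)$ entry of $J_C(E)+F\,J_C(D^{-p}h)$. By (6), the entry of $J_C(E)$ is the sum over $k'$ in (4). The matrices $CD^{-p}h$ and $D^{-p}hC$ are lower triangular, with diagonals $h$ and $h(\cdot-p)$. Hence $J_C(D^{-p}h)=C\,h(\cdot-p)-hC$, whose entry is $\big(h(i-a)-h(i)\big)c_a(i)$. This proves (4) with $\eta_b(n-a)-\eta_b(n)$ in place of $\zeta_{ab}(n)$.

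Comparing the case $p=a=b=1$ with (2) shows that $\eta_1(n-1)-\eta_1(n)=\kappa(n,0)$. Then (13) gives $\eta_b(n-a)-\eta_b(n)=\zeta_{ab}(n)$, as required.

For algebraic independence, consider multiplication $\mathcal C_p\times\mathcal C_1\to\mathcal C_{p+1}$. Its differential at $(D^p+D^{-p},D)$ is
$$(\dot C,\dot X)\mapsto(\dot CD+D^p\dot X)+D^{-p}\dot X .$$
The last term is arbitrary on diagonals $-p-1$ and $-p$. For fixed $\dot X$, the term in parentheses is arbitrary on diagonals $1-p,\dots,p$. So the differential is onto. By induction, products of $p$ elements of $\mathcal C_1$ are Zariski dense in $\mathcal C_p$. Therefore (4) defines a bracket on $\mathcal C_p$, and it inherits the Jacobi identity from (2). ∎

### The bi-Hamiltonian structure (d)

The coordinates on $\mathcal C_M$ have balanced gradients, so by the chain rule every function $F$ has one, say $Y$. If $G$ has gradient $V$, then Lemma 2 and density give
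$$\{G,F\}_2=\operatorname{Tr}\big(V\,J_L(Y)\big)\qquad\text{on all of }\mathcal C_M.$$
The condition $[L,Y]_0=0$ is unchanged when $L$ is replaced by $L+\lambda$. So the pulled-back bracket is $\operatorname{Tr}(V\,J_{L+\lambda}(Y))$. Expanding,
$$J_{L+\lambda}(Y)=J_L(Y)-\lambda\big([L,Y_-]-[L,Y]_-\big).$$
Since $[L,Y]_0=0$, we have $\operatorname{Tr}(V[L,Y]_-)=\operatorname{Tr}(V_+[L,Y])$. Hence
$$\operatorname{Tr}\big(V([L,Y_-]-[L,Y]_-)\big)=\operatorname{Tr}\big(L([Y_-,V]-[Y,V_+])\big)=\{G,F\}_1 .$$
Thus the pull-back is $\{\,,\}_2-\lambda\{\,,\}_1$, which is therefore Poisson for every $\lambda$. Each coefficient of its Jacobiator, as a polynomial in $\lambda$, vanishes. So every linear combination of the two brackets is Poisson.

For the gradient (12), both $(L+\lambda)Y$ and $Y(L+\lambda)$ equal $\alpha^{-r}\det(L+\lambda)$, whose strictly lower part is central. Hence $J_{L+\lambda}(Y)=0$, that is,
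$$\{\,\cdot\,,Q_r(\lambda)\}_2=\lambda\{\,\cdot\,,Q_r(\lambda)\}_1 .$$
Comparing powers of $\lambda$ gives the recursion. Together with (b), it gives involution under both brackets.

Finally, a term of $q_{rs}$ is a product of $N-s$ entries of $L$. Their diagonal numbers lie in $[-M,M]$ and add up to $Nr$. So $q_{rs}=0$ when $s>N(M-|r|)/M$, and the recursion gives the stated Casimirs. ∎

### The first bracket does not lift (e)

Since $N\ge2$ is coprime to $M$, there is a positive $N$-periodic sequence $g$ with $g_M\ne g_0$. Put
$$F=\sum_{i=1}^N\sum_jg_iL_{ij},\qquad G=c_1(1)=L_{1,M}.$$
The function $F$ has a gradient $Y$ with $Y_{i+1,i}=g_i$. The function $G$ has the gradient $V$ with ones at $(M+tN,1+tN)$, which is strictly lower triangular because $M\ge2$. In (3), only the term $D^M$ of $L$ and diagonal $-1$ of $Y$ contribute. So, at every point,
$$\{G,F\}_1=\operatorname{Tr}(L[Y_-,V])=g_M-g_0\ne0 .$$

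On the other hand, $F=g^{\mathsf T}X_M\cdots X_1v$, where $v=(1,\dots,1)^{\mathsf T}$ and the $N\times N$ matrices are taken at $\alpha=1$. Choose a point with
$$B=0,\qquad A_{(n,1)}=1,\qquad A_{(n,M)}=g_{n-1}/g_n .$$
There $X_1v=0$ and $g^{\mathsf T}X_M=0$. By the product rule, the differential of $F$ in the variables $A,B$ vanishes at this point. Any bivector field therefore gives $\{G,F\}=0$ there, and cannot descend to $\{\,,\}_1$. ∎

The hypothesis of (e) is sharp. For $M=1$ the two phase spaces coincide, and for $N=1$ the bracket (3) is zero.

## 5. Agreement with the notation of [K]

**The bracket.** The first equation in (1) says that $\kappa(n-1,m+1)-\kappa(n,m)$ equals $1$ at $(1,0)$ and $(0,-1)$, equals $-1$ at $(0,0)$ and $(1,-1)$, and vanishes elsewhere. These are Kisisel's defining conditions, with values added when points coincide, as in his remark on $M=1$. His $\kappa$ is odd, so it has sum zero and equals ours.

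**Formula (4).** His $\tilde c^{(j)}_a(i)$ are the coordinates of $X_M\cdots X_j$. For $x\le y$ his definition reads
$$\zeta^{x,y}(n,0)=\sum_{s=0}^x\sum_{t=0}^y\kappa(n-s+t,0)+\sum_{s=1}^x\big(\delta(n-s)-\delta(n-s+y+1)\big),$$
and $\zeta^{y,x}(n,0)=-\zeta^{x,y}(-n,0)$. He states his formula for $a\ge b$. In that range these definitions give $\zeta^{a-1,b-1}(n,0)=\zeta_{ab}(n)$, and his coefficient
$$\mathbf 1_{k'\le i}\,\mathbf 1_{k'-b\le i-a}-\mathbf 1_{k'\ge i}\,\mathbf 1_{k'-b\ge i-a}$$
reduces to the one in (4).

**The first bracket.** His matrix of partial derivatives is the transpose of our gradient. Transposing his formula gives (3).

**The conserved quantities.** His $NM\times NM$ matrix $W$ encodes the equations $X_m\psi_m=\psi_{m+1}$ for $m<M$ and $X_M\psi_M=\beta\psi_1$. Block elimination gives $\det W=\pm\det(L-\beta)$. So $\lambda=-\beta$, and $q_{rs}$ is, up to sign, his $q_d$ with $d=NM-rN-sM$. The recursion in (d) is his $\{q_{d+M},\cdot\}_1=\{q_d,\cdot\}_2$.
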